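\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in,top=1.25in,bottom=1.375in]{geometry}
\usepackage{float}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Semistable Elliptic Curves with a Common Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G05, 11D25, 14J27}

\begin{abstract}
Two elliptic curves over $\Q$ are called discriminant twins if they are non-isomorphic and have the same conductor and minimal discriminant. Deines proved that only finitely many semistable twins are isogenous. In this article, we study such coincidences between non-isogenous curves. We construct infinitely many squarefree integers, each of which is the conductor of at least eighteen isogeny classes. We also construct infinitely many quadruples of pairwise non-isogenous semistable elliptic curves with a common minimal discriminant.
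\end{abstract}
\maketitle

\section{Introduction}

The \textit{multiplicity} of a positive integer $N$, denoted $\nu(N)$, is the number of $\Q$-isogeny classes of elliptic curves over $\Q$ of conductor $N$. Quadratic twists show that $\nu$ is unbounded. Indeed, one starts with many curves which are not isogenous over $\overline{\Q}$ and twists them until they have additive reduction at the same odd primes. This device is not available when $N$ is squarefree, since a semistable elliptic curve over $\Q$ has no nontrivial semistable twist.

In \cite{BS}, Brumer and Silverman proved that $\nu(N)\ll_{\epsilon}N^{1/2+\epsilon}$, and the exponent was later lowered by Helfgott and Venkatesh \cite{HV}, among others. Individual conductors of high multiplicity are found in tables, such as those of Bennett, Gherga, and Rechnitzer \cite{BGR}. On the other hand, the heuristics of Brumer and McGuinness \cite{BM} and of Watkins \cite{Wat} predict that $\nu(N)$ has average order $N^{-1/6}$. If the isogeny classes of squarefree conductor $N$ arose independently, with expected number $N^{-1/6+o(1)}$, then $\nu(N)\geq7$ would hold for only finitely many squarefree $N$. Our main result shows that this is far from the truth.

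\begin{mainthm}\label{main1}
There are infinitely many squarefree integers $N$ with $\nu(N)\geq18$.
\end{mainthm}

The explicit version of this statement is Theorem \ref{eighteen}. It shows that we may take
\[
N=\rad\!\left(s^{1260}-1\right)
\]
for every sufficiently large integer $s\equiv1\bmod 725760$. Here $\rad(n)$ is the product of the primes dividing $n$. By the same method, Theorem \ref{eight} shows that $\nu(N)\geq8$ for $\gg X^{1/4}$ squarefree integers $N\leq X$. We do not determine whether $\nu$ is unbounded on the squarefree integers.

One may ask that the minimal discriminants agree as well. Following Deines \cite{Dei}, we call two non-isomorphic elliptic curves \textit{discriminant twins} if they have the same conductor and the same minimal discriminant. She proved that there are only finitely many semistable isogenous discriminant twins over $\Q$. This leaves the question of whether finiteness persists without the isogeny. We show that it fails even for four curves at a time.

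\begin{mainthm}\label{main2}
There are infinitely many integers $\Delta$ which are the minimal discriminant of four pairwise non-isogenous semistable elliptic curves over $\Q$.
\end{mainthm}

This is Theorem \ref{quad}. The closest earlier construction known to us is due to Stewart \cite{Ste}, who found infinitely many $m$ for which $xy(x+y)=m$ has eighteen solutions in coprime integers. Such an $m$ gives three Frey curves with the same discriminant.

The proof of Theorem \ref{main1} rests on four classical families $F_{\ell}$ of elliptic curves, each attached to a relation $a+b=c$ in which $c$ is a suitable power. In Section \ref{sec:models}, we give congruences under which $F_{\ell}$ is semistable of conductor exactly $\rad(ab)$. Section \ref{sec:triples} supplies eight polynomial identities $a+b=c$ which have the same value of $\rad(ab)$. In Section \ref{sec:conductors}, we separate the resulting isogeny classes by means of two invariants from Section \ref{sec:prelim}. Theorem \ref{main2} is proved in Section \ref{sec:quad}, using a binary cubic form which takes the same value at four points. The tables are collected in Section \ref{sec:tables}.

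\section{Preliminaries}\label{sec:prelim}

We use the standard notation $c_{4},c_{6},\Delta$, and $j=c_{4}^{3}/\Delta$ for the invariants of a Weierstrass model, and we refer to \cite{Sil} for background. Unless stated otherwise, isogenies between curves over $\Q$ are defined over $\Q$. The following criterion is contained in \cite[VII.1, VII.5]{Sil}.

\begin{lemma}\label{criterion}
If an integral Weierstrass model of $E/\Q$ satisfies $\gcd(c_{4},\Delta)=1$, then it is a global minimal model, $E$ is semistable, and the conductor of $E$ is $\rad(\Delta)$.
\end{lemma}

We also need the bound on the degree of a rational isogeny.

\begin{theorem}[Mazur \cite{Maz}, Kenku \cite{Ken}]\label{MK}
A cyclic isogeny between elliptic curves over $\Q$ has degree at most $163$.
\end{theorem}

A \textit{semistable family} is a Weierstrass model $E$ over $\Q[s]$ such that $\Delta\neq0$, the polynomials $c_{4}$ and $\Delta$ are coprime, and $j$ is nonconstant. To such a family we attach
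\[
\delta(E)=\deg\left(j\colon\mathbb{P}^{1}\to\mathbb{P}^{1}\right)\qquad\text{and}\qquad\kappa(E)=\frac{c_{4}}{c_{6}}\cdot\frac{j'}{j}\in\Q(s),
\]
where the prime denotes $d/ds$. We write $f\sim g$ if $f/g$ is a nonzero constant. The behavior of $\delta$ and $\kappa$ under isogeny is classical, and we include the argument in the form that we need.

\begin{lemma}\label{invariants}
Let $E_{1}$ and $E_{2}$ be semistable families whose specializations at $s_{0}$ are isogenous for infinitely many $s_{0}\in\Q$. Then $\delta(E_{1})=\delta(E_{2})$ and $\kappa(E_{1})\sim\kappa(E_{2})$.
\end{lemma}

\begin{proof}
By Theorem \ref{MK}, there is an $n\leq163$ such that the modular polynomial of level $n$ vanishes at $(j_{1}(s_{0}),j_{2}(s_{0}))$ for infinitely many $s_{0}$. It therefore vanishes at $(j_{1},j_{2})$. Hence there is an isogeny $\phi\colon E_{1}\to E_{2}$ of degree $n$ over a finite extension $L$ of $\C(s)$. Let $\omega_{i}$ be the invariant differential of the model $E_{i}$ and write $\phi^{*}\omega_{2}=\lambda\omega_{1}$ with $\lambda\in L$.

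We claim that $\lambda$ is constant. Since $j_{1}$ is nonconstant, $\operatorname{Hom}(E_{1},E_{2})$ has rank one over $\overline{\C(s)}$. Each Galois conjugate of $\phi$ is thus $\pm\phi$, and so $\lambda^{2}\in\C(s)$. Next, let $v$ be a place of $L$ above a point of $\mathbb{A}^{1}$. Both models are minimal at $v$, because $c_{4}$ and $\Delta$ are coprime. Thus $\omega_{1}$ and $\omega_{2}$ are N\'eron differentials at $v$, and $v(\lambda)\geq0$. The dual isogeny gives $v(n/\lambda)\geq0$. Consequently, $\lambda^{2}$ is a unit of $\C[s]$, which proves the claim.

Now fix a small disc in $\C$ on which neither discriminant vanishes and over which $L$ is unramified. On this disc, write the period lattice of $\omega_{i}$ as $\Lambda_{i}=\varpi_{i}(\Z+\Z\tau_{i})$, where $\varpi_{i}$ and $\tau_{i}$ are holomorphic and $\operatorname{Im}\tau_{i}>0$. The inclusion $\lambda\Lambda_{1}\subseteq\Lambda_{2}$ is given by a constant integer matrix of determinant $n$. This has two consequences.

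First, $\tau_{1}$ and $\tau_{2}$ differ by an element of $\operatorname{GL}_{2}^{+}(\Q)$, so they pull back the hyperbolic area form to the same form. These pullbacks are defined globally away from finitely many points. The modular curve has area $\pi/3$, so their integrals over $\C$ are $\frac{\pi}{3}\delta(E_{1})$ and $\frac{\pi}{3}\delta(E_{2})$. Hence $\delta(E_{1})=\delta(E_{2})$.

Second, the Wronskians $\varpi_{i}^{2}\tau_{i}'$ of the two bases of periods differ by a constant factor. In terms of the normalized Eisenstein series $\mathbb{E}_{4}$ and $\mathbb{E}_{6}$, we have
\[
c_{4}=\left(\frac{2\pi}{\varpi}\right)^{4}\mathbb{E}_{4}(\tau),\qquad c_{6}=\left(\frac{2\pi}{\varpi}\right)^{6}\mathbb{E}_{6}(\tau),\qquad\frac{1}{j}\frac{dj}{d\tau}=-2\pi\sqrt{-1}\,\frac{\mathbb{E}_{6}(\tau)}{\mathbb{E}_{4}(\tau)}.
\]
Therefore $\kappa(E_{i})\sim\varpi_{i}^{2}\tau_{i}'$, and the lemma follows.
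\end{proof}

\section{Models of Elliptic Curves}\label{sec:models}

For $1\leq\ell\leq4$, let $e_{\ell}$ and $k_{\ell}$ be the integers listed in Table \ref{ta:models}. Suppose that
\[
a+b=c=w^{e_{\ell}},
\]
where we require $w=1$ if $\ell=4$. Set $r=a/k_{\ell}$, and let $F_{\ell}=F_{\ell}(a,b,w)$ be the Weierstrass model in Table \ref{ta:models}. Its invariants are listed in Table \ref{ta:invariants}. These models are not new. They come from elliptic surfaces with three singular fibers \cite{SH}. Moreover, $F_{2}$ and $F_{3}$ are the Frey--Hellegouarch curves used for the equations $x^{n}+y^{n}=z^{2}$ and $x^{n}+y^{n}=z^{3}$ \cite{DM}, and $F_{4}$ is a Legendre curve. What matters here is that all four can be given the same conductor, including its factors at $2$ and $3$.

\begin{proposition}\label{conductor}
Let $a$ and $b$ be nonzero coprime integers with $a+b=w^{e_{\ell}}$, where $w=1$ if $\ell=4$. If $2^{7}3^{4}$ divides $a$ and $w\equiv1\bmod4$, then $F_{\ell}(a,b,w)$ is a semistable elliptic curve of conductor $\rad(ab)$.
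\end{proposition}

\begin{proof}
Each $6k_{\ell}$ divides $2^{7}3^{4}$. Thus $r$ is an integer with the same prime factors as $a$, and the model is integral. By Table \ref{ta:invariants}, $\Delta\neq0$ and $\rad(\Delta)=\rad(ab)$.

Let $p$ be a prime dividing $ab$, and note that $p\nmid w$. If $p\mid a$, then $p\mid r$ and $c_{4}$ is congruent modulo $p$ to a power of $w$. If $p\mid b$, then $p\geq5$ and $k_{\ell}r\equiv w^{e_{\ell}}\bmod p$. In this case,
\[
c_{4}\equiv w^{4},\quad\frac{w^{2}}{4},\quad\frac{w^{4}}{9},\quad1\pmod p
\]
for $\ell=1,2,3,4$, respectively. In both cases $p\nmid c_{4}$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proposition}\label{family}
Let $a,b,w\in\Q[s]$ be nonzero and satisfy $a+b=w^{e_{\ell}}$, where $w=1$ if $\ell=4$. Suppose that $a$ and $b$ are coprime and that $h=\max\{\deg a,\deg b\}>0$. Then $F_{\ell}(a,b,w)$ is a semistable family. Moreover,
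\[
\delta(F_{\ell})=\begin{cases}2h&\text{if }\ell=1,\\3h&\text{if }\ell=2,\\4h&\text{if }\ell=3,\\6h&\text{if }\ell=4,\end{cases}
\qquad\text{and}\qquad
\kappa(F_{\ell})\sim\left(\frac{a'}{a}-\frac{b'}{b}\right)\cdot\begin{cases}w^{-2}&\text{if }\ell=1,3,\\w^{-1}&\text{if }\ell=2,\\1&\text{if }\ell=4.\end{cases}
\]
\end{proposition}

\begin{proof}
The computation in the preceding proof, with the roots of $ab$ in place of primes, shows that $c_{4}$ and $\Delta$ are coprime. The rational function $\mu=a/(a+b)$ has degree $h$. Table \ref{ta:invariants} expresses $j$ as a rational function of $\mu$ of degree $2,3,4$, or $6$, which gives $\delta$. Differentiating these expressions, we find that $\mu(1-\mu)\,d\log j/d\mu$ equals
\[
2\mu-1,\qquad\frac{9\mu-8}{4-3\mu},\qquad\frac{-8\mu^{2}+36\mu-27}{9-8\mu},\qquad\frac{(2\mu-1)(2-\mu)(1+\mu)}{1-\mu+\mu^{2}}
\]
for $\ell=1,2,3,4$, respectively. Multiplication by $c_{4}/c_{6}$ turns these into $w^{-2}$, $2w^{-1}$, $3w^{-2}$, and $2$. The formula for $\kappa$ follows because $\mu'/(\mu(1-\mu))=a'/a-b'/b$.
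\end{proof}

\section{Triples with a Common Radical}\label{sec:triples}

Let $\Phi_{n}$ denote the $n$-th cyclotomic polynomial. For $1\leq i\leq8$, Table \ref{ta:triples} lists a divisor $d_{i}$ of $1260$, a set $L_{i}\subseteq\{1,2,3\}$, and a triple $(a_{i},b_{i},c_{i})$ of polynomials in
\[
v=s^{1260/d_{i}}.
\]
Each triple satisfies $a_{i}+b_{i}=c_{i}$. This is immediate for $i\leq5$. For $i=6,7,8$, it is a restatement of the identities
\begin{align*}
(v-1)^{4}+4\Phi_{5}(v)&=5\left(v^{2}+1\right)^{2},\\
\Phi_{7}(v)-(v-1)^{6}&=7v\left(v^{2}-v+1\right)^{2},\\
(v+1)^{4}\Phi_{5}(v)-(v-1)^{4}\Phi_{10}(v)&=10v\left(v^{2}+1\right)^{3},
\end{align*}
which are checked by expanding. The second is the classical identity of Lam\'e and Cauchy for seventh powers. The property of the table that we exploit is the following:
\begin{equation}\label{support}
\parbox{0.82\textwidth}{up to constants, $a_{i}$ and $b_{i}$ are products of polynomials $\Phi_{n}(v)$ with $n\mid d_{i}$, and each such $\Phi_{n}(v)$ divides exactly one of them.}
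\end{equation}

For $\ell\in L_{i}$, there is a polynomial $w_{i,\ell}\in\Q[s]$ with $w_{i,\ell}^{e_{\ell}}=c_{i}$. If $i\leq5$, then $c_{i}$ is one of $1,s^{420},s^{630},s^{1260}$. These are all sixth powers, and we take $w_{i,\ell}$ to be the appropriate power of $s$. In the remaining cases, we take
\[
w_{6,2}=\frac{v^{2}+1}{2},\qquad w_{7,2}=s^{90}\left(v^{2}-v+1\right),\qquad w_{8,3}=s^{42}\,\frac{v^{2}+1}{2}.
\]

\begin{lemma}\label{radical}
Let $M=2^{8}\cdot3^{4}\cdot5\cdot7=725760$, and let $s>1$ be an integer with $s\equiv1\bmod M$. For $1\leq i\leq8$ and $\ell\in L_{i}$, the values of $a_{i},b_{i},w_{i,\ell}$ at $s$ are nonzero integers, and the following hold.

$(1)$ $a_{i}\equiv0\bmod2^{7}3^{4}$ and $w_{i,\ell}\equiv1\bmod4$;

$(2)$ $\gcd(a_{i},b_{i})=1$;

$(3)$ $\rad(a_{i}b_{i})=\rad\!\left(s^{1260}-1\right)$.
\end{lemma}

\begin{proof}
The values are nonzero since $v>1$. We have $v\equiv1\bmod M$, and every denominator in Table \ref{ta:triples} divides $M$. For $i\leq3$, the denominator of $a_{i}$ is at most $2$. For $i\geq4$, the numerator of $a_{i}$ is divisible by $(v-1)^{2}$. In either case, $a_{i}$ is an integer divisible by $M/2$. Similarly, $w_{i,\ell}$ is an integer congruent to $1$ modulo $M/2$. This proves $(1)$ and shows that $b_{i}=w_{i,\ell}^{e_{\ell}}-a_{i}$ is an integer congruent to $1$ modulo $M/2$.

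In particular, each prime $p\leq7$ divides $a_{i}$ and $s^{1260}-1$ and does not divide $b_{i}$. Now let $p>7$. The constants in \eqref{support} are units at $p$. Thus $p$ divides $a_{i}b_{i}$ if and only if it divides $v^{d_{i}}-1=s^{1260}-1$. Since $p\nmid d_{i}$, the polynomial $T^{d_{i}}-1$ is separable modulo $p$. Hence $p$ divides at most one of the integers $\Phi_{n}(v)$ with $n\mid d_{i}$, and so at most one of $a_{i}$ and $b_{i}$. This proves $(2)$ and $(3)$.
\end{proof}

\section{Infinitely Many Conductors of High Multiplicity}\label{sec:conductors}

For $1\leq i\leq8$ and $\ell\in L_{i}$, set $E_{i,\ell}=F_{\ell}(a_{i},b_{i},w_{i,\ell})$. By \eqref{support} and Proposition \ref{family}, these are eighteen semistable families. We write $E_{i,\ell}(s)$ for the specialization at an integer $s$.

\begin{theorem}\label{eighteen}
Let $s>1$ be an integer with $s\equiv1\bmod725760$. Then each of the eighteen curves $E_{i,\ell}(s)$ is semistable of conductor $\rad\!\left(s^{1260}-1\right)$. For all but finitely many such $s$, these curves are pairwise non-isogenous.
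\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{radical} and Proposition \ref{conductor}. For the second, we compute the invariants $\delta$ and $\kappa$. Since $s\,d/ds$ is a constant multiple of $v\,d/dv$, logarithmic differentiation gives
\[
s\left(s^{1260}-1\right)\left(\frac{a_{i}'}{a_{i}}-\frac{b_{i}'}{b_{i}}\right)\sim\begin{cases}v&\text{if }i=1,2,3,4,\\v(v+1)&\text{if }i=5.\end{cases}
\]
Put $K=s\left(s^{1260}-1\right)\kappa$. By Proposition \ref{family}, the pairs $(\delta,K)$ for $i\leq5$ are as follows, with $K$ given up to a constant.
\[
{\renewcommand{\arraystretch}{1.3}
\begin{array}{cccc}\hline
i&\ell=1&\ell=2&\ell=3\\\hline
1&(2520,\ s^{840})&(3780,\ s^{630})&(5040,\ s^{420})\\
2&(1260,\ s^{630})&(1890,\ s^{630})&(2520,\ s^{630})\\
3&(1260,\ s^{420})&(1890,\ s^{315})&(2520,\ s^{210})\\
4&(2520,\ s^{420})&(3780,\ s^{315})&(5040,\ s^{210})\\
5&(1680,\ s^{700}+s^{280})&(2520,\ s^{630}+s^{210})&(3360,\ s^{560}+s^{140})\\\hline
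\end{array}}
\]
These fifteen pairs are distinct. The three remaining families have
\[
\delta(E_{6,2})=3024,\qquad\delta(E_{7,2})=3240,\qquad\delta(E_{8,3})=4032,
\]
and none of these degrees occurs above. By Lemma \ref{invariants}, any two of the eighteen families have isogenous specializations at only finitely many $s$.
\end{proof}

For any prime $p$, we may choose an arbitrarily large $s\equiv1\bmod725760p$, and then $p$ divides $\rad\!\left(s^{1260}-1\right)$. Theorem \ref{eighteen} therefore produces infinitely many conductors, which proves Theorem \ref{main1}.

These conductors are sparse. Identities of lower degree give fewer isogeny classes for many more conductors.

\begin{theorem}\label{eight}
For large $X$, the number of squarefree $N\leq X$ with $\nu(N)\geq8$ is $\gg X^{1/4}$.
\end{theorem}

\begin{proof}
Both of the pairs
\[
(a,b)=\left(\frac{s^{2}-1}{3},\ \frac{4-s^{2}}{3}\right)\qquad\text{and}\qquad(a,b)=\left(\frac{(s-1)^{2}(s+2)}{4},\ \frac{(s+1)^{2}(2-s)}{4}\right)
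\]
satisfy $a+b=1$. Each gives four semistable families $F_{\ell}(a,b,1)$. Let $f=(s^{2}-1)(s^{2}-4)$. By Proposition \ref{family}, the first four have $\delta=4,6,8,12$ and $\kappa\sim s/f$. The last four have $\delta=6,9,12,18$ and $\kappa\sim1/f$. By Lemma \ref{invariants}, the eight specializations are pairwise non-isogenous for all but finitely many $s$.

Now let $s=1+2^{6}3^{5}k$, where $k\equiv1\bmod6$ is positive. In both pairs, $a$ is an integer divisible by $2^{7}3^{4}$. By Proposition \ref{conductor}, all eight curves have conductor
\[
\rad(f(s))=6\rad(g(k)),\qquad\text{where }\ g(k)=k\,(s-2)\cdot\frac{s+1}{2}\cdot\frac{s+2}{3}.
\]
The four factors of $g(k)$ are linear in $k$, pairwise coprime, and prime to $6$. Thus, for a prime $p\geq5$, the condition $p^{2}\mid g(k)$ confines $k$ to four classes modulo $p^{2}$. If $k\leq Y$, it also forces $p\ll\sqrt{Y}$. The number of $k\leq Y$ with $k\equiv1\bmod 6$ and $g(k)$ squarefree is therefore at least
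\[
\frac{Y}{6}\left(1-\sum_{p\geq5}\frac{4}{p^{2}}\right)+O\!\left(\sqrt{Y}\right)\gg Y,
\]
as the sum is less than $1/2$. For these $k$, the conductor is $6g(k)$. The result follows since $g$ is increasing for $k\geq1$ and has degree four.
\end{proof}

\section{Elliptic Curves with a Common Minimal Discriminant}\label{sec:quad}

Here we use the correspondence, going back to Mordell, between values of binary cubic forms and elliptic curves of given discriminant; see \cite{BGR} for a detailed account. For an integer $m$, let
\[
G_{m}(x,y)=mx^{3}-\left(2m^{2}-2m+1\right)x^{2}y-(2m-1)(m-1)xy^{2}+my^{3},
\]
and let $D_{m}$ be the discriminant of $G_{m}$. Substitution shows that $G_{m}(P_{i})=m$ for each of the points
\[
P_{1}=(1,0),\qquad P_{2}=(0,1),\qquad P_{3}=(1,-1),\qquad P_{4}=(2m-1,1).
\]

\begin{lemma}\label{triple}
Let $m$ be divisible by $14$, and let $p$ be a prime. If $p\mid m$, then $G_{m}$ has three distinct roots in $\mathbb{P}^{1}(\mathbb{F}_{p})$. If $p\nmid m$, then $G_{m}$ has no triple root modulo $p$.
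\end{lemma}

\begin{proof}
The first statement holds since $G_{m}\equiv-xy(x+y)\bmod m$. Suppose that $p\nmid m$ and that $G_{m}=m(x+\zeta y)^{3}$ over $\overline{\mathbb{F}}_{p}$. Evaluating at $P_{2}$ and $P_{3}$ gives $\zeta^{3}=(1-\zeta)^{3}=1$. Then $\zeta\neq1$, so $\zeta^{2}+\zeta+1=0$ and $(1-\zeta)^{2}=-3\zeta$. Cubing this yields $1=-27$. Hence $p$ is $2$ or $7$, which contradicts $p\nmid m$.
\end{proof}

Now suppose that $224\mid m$. Let $Q_{1}=Q_{3}=(0,1)$ and $Q_{2}=Q_{4}=(1,0)$, so that $P_{i},Q_{i}$ is a basis of $\Z^{2}$. For $\epsilon_{i}=\pm1$, write
\[
G_{m}(xP_{i}+\epsilon_{i}yQ_{i})=mx^{3}+\alpha_{i}x^{2}y+\beta_{i}xy^{2}+\gamma_{i}y^{3}.
\]
By Lemma \ref{triple}, $P_{i}$ is a simple root of $G_{m}$ modulo each prime dividing $m$. Thus $\gcd(\alpha_{i},m)=1$. In particular, $\alpha_{i}$ is odd, and we choose $\epsilon_{i}$ so that $\alpha_{i}\equiv1\bmod4$. We obtain the integral Weierstrass models
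\[
H_{i}(m)\colon y^{2}+xy=x^{3}+\frac{\alpha_{i}-1}{4}x^{2}+\frac{m\beta_{i}}{16}x+\frac{m^{2}\gamma_{i}}{64}.
\]

\begin{theorem}\label{quad}
Let $m$ be a positive integer with $m\equiv3136\bmod3360$. Then $H_{1}(m),\ldots,H_{4}(m)$ are pairwise non-isogenous semistable elliptic curves, each with minimal discriminant $m^{2}D_{m}/256$.
\end{theorem}

\begin{proof}
The congruence says that $224\mid m$ and $m\equiv1\bmod15$. With $X=4x$ and $Y=8y+4x$, the model $H_{i}(m)$ becomes
\begin{equation}\label{short}
Y^{2}=X^{3}+\alpha_{i}X^{2}+m\beta_{i}X+m^{2}\gamma_{i}=m^{-1}G_{m}(XP_{i}+\epsilon_{i}mQ_{i}).
\end{equation}
The cubic in \eqref{short} has discriminant $m^{2}D_{m}$. Consequently, the invariants of $H_{i}(m)$ are
\[
\Delta=2^{-12}\cdot16m^{2}D_{m}=\frac{m^{2}D_{m}}{256}\qquad\text{and}\qquad c_{4}=\alpha_{i}^{2}-3m\beta_{i}.
\]
By Lemma \ref{triple}, $D_{m}$ is odd, and so $\Delta\neq0$.

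If $p\mid m$, then $c_{4}\equiv\alpha_{i}^{2}\not\equiv0\bmod p$. If $p\nmid m$, then $p$ is odd, and $p$ divides both $c_{4}$ and $\Delta$ only if the cubic in \eqref{short} has a triple root modulo $p$. This is excluded by Lemma \ref{triple}. By Lemma \ref{criterion}, each $H_{i}(m)$ is a global minimal model of a semistable elliptic curve.

To separate the isogeny classes, we reduce modulo $p=3,5$. Here $G_{m}$ reduces to $G_{1}=x^{3}-x^{2}y+y^{3}$, which has discriminant $-23$. Thus each curve has good reduction at $p$. By \eqref{short}, its reduction is $Y^{2}=f_{i}(X)$ up to a quadratic twist, where $f_{i}(X)$ is $G_{1}(XP_{i}+Q_{i})$ with $P_{4}$ replaced by $(1,1)$. Its trace of Frobenius $t_{p}$ therefore satisfies
\[
|t_{p}|=\left|\sum_{X\bmod p}\left(\frac{f_{i}(X)}{p}\right)\right|.
\]
These sums are as follows.
\[
{\renewcommand{\arraystretch}{1.25}
\begin{array}{cccc}\hline
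i&f_{i}(X)&|t_{3}|&|t_{5}|\\\hline
1&X^{3}-X^{2}+1&1&4\\
2&X^{3}-X+1&3&2\\
3&X^{3}+2X^{2}-3X+1&1&2\\
4&X^{3}+X^{2}+2X+1&1&0\\\hline
\end{array}}
\]
Isogenous curves have equal traces, and no two rows give the same pair $(|t_{3}|,|t_{5}|)$.
\end{proof}

The discriminants in Theorem \ref{quad} have absolute value at least $m^{2}/256$. Infinitely many of them are therefore distinct, which proves Theorem \ref{main2}.

\section{The Models and Triples}\label{sec:tables}

\begin{table}[H]
\caption{The models $F_{\ell}(a,b,w)$, where $a+b=w^{e_{\ell}}$ and $r=a/k_{\ell}$}\label{ta:models}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccl}\hline
$\ell$&$e_{\ell}$&$k_{\ell}$&$F_{\ell}$\\\hline
$1$&$6$&$432$&$y^{2}+wxy=x^{3}-r$\\
$2$&$2$&$64$&$y^{2}+xy=x^{3}+\frac{w-1}{4}x^{2}+rx$\\
$3$&$3$&$27$&$y^{2}+wxy+ry=x^{3}$\\
$4$&$1$&$16$&$y^{2}+xy=x^{3}+4rx^{2}+rx\quad(w=1)$\\\hline
\end{tabular}
\end{table}

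\begin{table}[H]
\caption{The invariants of $F_{\ell}$, where $\mu=a/(a+b)$}\label{ta:invariants}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{ccccc}\hline
$\ell$&$c_{4}$&$c_{6}$&$\Delta$&$j$\\\hline
$1$&$w^{4}$&$-w^{6}+864r$&$rb$&$\dfrac{432}{\mu(1-\mu)}$\\
$2$&$w^{2}-48r$&$-w(w^{2}-72r)$&$r^{2}b$&$\dfrac{64(4-3\mu)^{3}}{\mu^{2}(1-\mu)}$\\
$3$&$w(w^{3}-24r)$&$-w^{6}+36w^{3}r-216r^{2}$&$r^{3}b$&$\dfrac{27(9-8\mu)^{3}}{\mu^{3}(1-\mu)}$\\
$4$&$1-ab$&$-(1+16r)(1-8r)(1-32r)$&$r^{2}b^{2}$&$\dfrac{256(1-\mu+\mu^{2})^{3}}{\mu^{2}(1-\mu)^{2}}$\\[4pt]\hline
\end{tabular}
\end{table}

\begin{table}[H]
\caption{The triples $(a_{i},b_{i},c_{i})$, where $v=s^{1260/d_{i}}$}\label{ta:triples}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccccc}\hline
$i$&$d_{i}$&$a_{i}$&$b_{i}$&$c_{i}$&$L_{i}$\\\hline
$1$&$1$&$v-1$&$1$&$v$&$\{1,2,3\}$\\
$2$&$2$&$\frac{1}{2}(1-v)$&$\frac{1}{2}(v+1)$&$1$&$\{1,2,3\}$\\
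$3$&$2$&$\frac{1}{2}(v-1)$&$\frac{1}{2}(v+1)$&$v$&$\{1,2,3\}$\\
$4$&$2$&$-\frac{1}{4}(v-1)^{2}$&$\frac{1}{4}(v+1)^{2}$&$v$&$\{1,2,3\}$\\
$5$&$3$&$-\frac{1}{3}(v-1)^{2}$&$\frac{1}{3}\Phi_{3}(v)$&$v$&$\{1,2,3\}$\\
$6$&$5$&$\frac{1}{20}(v-1)^{4}$&$\frac{1}{5}\Phi_{5}(v)$&$\frac{1}{4}(v^{2}+1)^{2}$&$\{2\}$\\
$7$&$7$&$-\frac{1}{7}(v-1)^{6}$&$\frac{1}{7}\Phi_{7}(v)$&$v(v^{2}-v+1)^{2}$&$\{2\}$\\
$8$&$10$&$-\frac{1}{80}(v-1)^{4}\Phi_{10}(v)$&$\frac{1}{80}(v+1)^{4}\Phi_{5}(v)$&$\frac{1}{8}v(v^{2}+1)^{3}$&$\{3\}$\\\hline
\end{tabular}
\end{table}

\end{document}
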